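\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\Re{\operatorname{Re}}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\ii{\mathrm{i}}
\newcommand\dto{\overset{\mathrm{d}}{\longrightarrow}}
\newcommand\asto{\overset{\mathrm{a.s.}}{\longrightarrow}}
\newcommand\eqd{\overset{\mathrm{d}}{=}}
\newcommand\bX{\mathbf X}
\newcommand\bn{\mathbf n}
\newcommand\etta{\mathbf 1}
\newcommand\cF{\mathcal F}
\newcommand\cT{\mathcal T}
\newcommand\bbZ{\mathbb Z}
\newcommand\tZ{\widetilde Z}

\begin{document}

\title{Depths modulo $m$ in random trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
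Sort the vertices of a random recursive tree by their depth modulo $m$.
Janson proved that the class sizes are jointly asymptotically normal when
$m\le6$, with an extra logarithm in the variance at $m=6$, and that they
oscillate when $m\ge7$. We give a short proof. A telescoping sum expresses
each Fourier coefficient of the class sizes through martingale differences,
and a coupling replaces these by independent uniform roots of unity. The
normal limits then follow from the central limit theorem for independent
summands.

The same argument proves the corresponding theorem for binary search trees.
For conditioned Galton--Watson trees we derive Janson's theorem from an exact
product formula, assuming only a finite offspring variance.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Fix an integer $m\ge2$. For a rooted tree $T$, let
$\bX(T)=(X_0(T),\dots,X_{m-1}(T))$, where $X_j(T)$ counts the vertices whose
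distance from the root is congruent to $j$ modulo $m$. Janson \cite{J06}
found the asymptotic behaviour of this vector in three families of random
trees. His main theorem, Theorem~\ref{Trrt} below, says that for a random
recursive tree (RRT) the fluctuations are normal up to $m=6$ and oscillate
from $m=7$ on. For a binary search tree (BST) the change occurs between $8$
and $9$, and for a conditioned Galton--Watson tree (CGWT) it never occurs. We
give new proofs of all three theorems.

In \cite{J06}, the results for RRT and BST are deduced from the general
theory of P\'olya urns in \cite{J04}, which rests on limit theorems for
branching processes in continuous time. The urn for RRT, called the cyclic
urn, has also been studied by Fourier methods \cite{J83} and by the
contraction method \cite{KN,MN}. The most direct earlier approach that we
know is through discrete martingales; see Gouet \cite{Gouet}, M\"uller
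\cite{Muller}, Laulin \cite{Laulin} and, closest to our setting, Laulin and
Mallein \cite{LM}, whose walk with a constant rotation angle is a single
Fourier coefficient of $\bX$. In that approach one normalizes by a quotient
of Gamma functions, estimates the quadratic variations of the resulting
complex martingales, and checks the hypotheses of a martingale central limit
theorem.

Our proof needs none of these three steps. The residue of the depth of a new
vertex is nearly uniform given the past, so it can be coupled to an exactly
uniform residue that is independent of the past. After this substitution,
$\bX$ is a sum of independent vectors up to a negligible error. Different
Fourier coefficients of the sum are exactly uncorrelated, so the covariance
matrix can be read off. The values $m\le6$, including the critical one, are
treated together, and BST requires a change in one formula.

The ingredients are familiar. The Fourier transform was used for this problem
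in \cite{J83,J06}, and our treatment of the oscillating case is a version of
the usual martingale argument; see \cite{CDJ} for BST. Solving a linear
recursion in terms of its noise is standard in stochastic approximation
\cite{Fabian}, and urns are approximated by Gaussian processes in \cite{BHZ}.
The simplification comes from replacing the noise by independent variables
through an explicit quantile coupling, which we have not seen done for this
problem.

For CGWT, the proof in \cite{J06} finds all mixed moments by singularity
analysis and assumes an exponential moment. We use instead an exact formula
for the law of $\bX$. It is a special case of the law of the total progeny of
a multitype branching process, see Chaumont and Liu \cite{CL}, and we include
a short proof. The case $m=2$ appears in F\'eray and Kortchemski
\cite[Corollary~3.4]{FK}, and Contat \cite{Contat} used it to obtain a local
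limit theorem for the vertices of even depth in Cayley trees.

Section~\ref{Sresults} contains the statements, and Sections
\ref{Srrt}--\ref{Sgwt} the proofs for the three families.
Section~\ref{Sosc}, which those proofs do not use, shows that the oscillating
cases are never asymptotically normal.

\section{Definitions and results}\label{Sresults}

Let $\omega:=e^{2\pi\ii/m}$, let $R:=\{\omega,\dots,\omega^{m-1}\}$ be the
set of $m$th roots of unity other than $1$, and let $\etta:=(1,\dots,1)$. For
a real function $g$ on $R$ with $g(\bar x)=g(x)$, define the circulant matrix
\begin{equation}\label{sigma}
 \Sigma[g]:=\Bigl(\frac1{m^2}\sum_{x\in R}g(x)x^{l-j}\Bigr)_{j,l=0}^{m-1}.
\end{equation}
The tree $T_n$ always has $n$ vertices, and we write
$\bX_n=(X_{n,j})_j:=\bX(T_n)$. Constants in $O(\cdot)$ are non-random.

The proofs of the three theorems quote only the following classical facts;
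see \cite{Gut} for the first two and \cite[Theorem VII.1]{Petrov} for the
third.
\begin{enumerate}
\item[(M)] A martingale bounded in $L^2$ converges a.s.\ and in $L^2$.
\item[(L)] (Lindeberg.) Let $V_n$ be a sum of independent centred random
vectors in $\mathbb R^m$, each bounded in norm by a constant
$\varepsilon_n\to0$. If the covariance matrix of $V_n$ tends to $\Sigma$,
then $V_n\dto N(0,\Sigma)$.
\item[(G)] (Gnedenko.) Let $\xi_1,\xi_2,\dots$ be i.i.d.\ integer variables
with mean $1$, variance $\sigma^2\in(0,\infty)$ and $\P(\xi_1=0)>0$, and let
$h$ be the greatest common divisor of their support. As $N\to\infty$,
uniformly in $l\in h\bbZ$,
\[
 Q_N(l):=\P(\xi_1+\dots+\xi_N=l)
 =\frac{h}{\sigma\sqrt{2\pi N}}\bigl(e^{-(l-N)^2/(2\sigma^2N)}+o(1)\bigr).
\]
\end{enumerate}

\subsection{Random recursive trees}
Here $T_1$ is a single root, and $T_k$ arises from $T_{k-1}$ by attaching
vertex $k$ to a uniformly chosen vertex.

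\begin{theorem}[Janson \cite{J06}]\label{Trrt}
For the random recursive tree, the following hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] If $2\le m\le5$, then
$n^{-1/2}(\bX_n-\frac nm\etta)\dto N(0,\Sigma[g])$, where
$g(x)=1/(1-2\Re x)$.
\item[(ii)] If $m=6$, then
$(n\ln n)^{-1/2}(\bX_n-\frac nm\etta)\dto N(0,\Sigma[g])$, where
$g(\omega)=g(\bar\omega)=1$ and $g=0$ elsewhere.
\item[(iii)] If $m\ge7$, write $\omega=\alpha+\ii\beta$, so that
$\alpha>1/2$. There is a complex random variable $\tZ$ such that, for every
$j$,
\begin{equation}\label{osc}
 n^{-\alpha}\Bigl(X_{n,j}-\frac nm\Bigr)
 -\Re\bigl(n^{\ii\beta}\omega^{-j}\tZ\bigr)\asto0.
\end{equation}
Hence, along a subsequence on which $\beta\ln n\to\theta$ modulo $2\pi$, the
variables $n^{-\alpha}(X_{n,j}-n/m)$ converge jointly to
$\Re(e^{\ii\theta}\omega^{-j}\tZ)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{Rrows}
For $m=2,\dots,6$, the first rows of the covariance matrices are, as in
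\cite{J06},
\begin{gather*}
 \tfrac1{12}(1,-1),\qquad \tfrac1{18}(2,-1,-1),\qquad
 \tfrac1{48}(7,-1,-5,-1),\\
 \tfrac1{25}(6,1,-4,-4,1),\qquad \tfrac1{36}(2,1,-1,-2,-1,1).
\end{gather*}
The last is immediate from \eqref{sigma}. For the others, note that if
$g(x)=\kappa/(p-2q\Re x)$, then the first row $(c_l)_{l\in\bbZ_m}$ of
$\Sigma[g]$ satisfies
\begin{equation}\label{rows}
 \sum_l c_l=0,\qquad
 pc_l-q(c_{l-1}+c_{l+1})=\kappa\,\frac{m\delta_{l0}-1}{m^2}.
\end{equation}
These equations determine the Fourier transform of $(c_l)$. The rows can
therefore be checked by substitution, here with $p=q=\kappa=1$.
\end{remark}

\subsection{Binary search trees}
Each vertex now has a left and a right position for a child. The tree $T_1$
is a single root, and $T_k$ arises by placing vertex $k$ in one of the $k$
vacant positions of $T_{k-1}$, chosen uniformly.

\begin{theorem}[Janson \cite{J06}]\label{Tbst}
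For the binary search tree, the following hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] If $2\le m\le8$, then
$n^{-1/2}(\bX_n-\frac nm\etta)\dto N(0,\Sigma[g])$, where
$g(x)=1/(3-4\Re x)$.
\item[(ii)] If $m\ge9$, then the conclusions of
Theorem~\textup{\ref{Trrt}(iii)} hold with $\alpha+\ii\beta=2\omega-1$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{rows} with $(p,q,\kappa)=(3,2,1)$, the first rows for
$m=2,\dots,8$ are
\begin{gather*}
 \tfrac1{28}(1,-1),\qquad \tfrac1{45}(2,-1,-1),\qquad
 \tfrac1{336}(17,-3,-11,-3),\\
 \tfrac1{275}(16,1,-9,-9,1),\qquad \tfrac1{1260}(89,23,-37,-61,-37,23),\\
 \tfrac1{637}(62,27,-15,-43,-43,-15,27),\\
 \tfrac1{1344}(269,165,-11,-171,-235,-171,-11,165).
\end{gather*}
\end{remark}

\subsection{Conditioned Galton--Watson trees}
Let $\cT$ be a Galton--Watson tree whose offspring variable $\xi$ has mean
$1$ and variance $\sigma^2\in(0,\infty)$. Let $T_n$ be $\cT$ conditioned on
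$|\cT|=n$, for those $n$ for which this has positive probability. The next
theorem is proved in \cite{J06} under the further assumption that
$\E e^{t\xi}<\infty$ for some $t>0$.

\begin{theorem}\label{Tgwt}
For the conditioned Galton--Watson tree and every $m\ge2$, we have
$n^{-1/2}(\bX_n-\frac nm\etta)\dto N(0,\Sigma[g])$, where
$g(x)=\sigma^2/|1-x|^2$. The first row of $\Sigma[g]$ is
\begin{equation}\label{gwrow}
 c_l=\frac{\sigma^2}{12m^2}\bigl(m^2-1-6l(m-l)\bigr),\qquad 0\le l<m.
\end{equation}
\end{theorem}

\section{Random recursive trees}\label{Srrt}

Let $d_k$ be the depth of vertex $k$, and put $S_n(x):=\sum_{k=1}^n x^{d_k}$
for $x\in R$. We often omit the argument $x$. By Fourier inversion,
\begin{equation}\label{inv}
 X_{n,j}-\frac nm=\frac1m\sum_{x\in R}x^{-j}S_n(x).
\end{equation}

We grow the tree from independent uniform variables $U_1,U_2,\dots$ on
$[0,1)$. List the positions available to vertex $k$ in increasing order of
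their depth modulo $m$, breaking ties by a fixed rule. Cut $[0,1)$ into equal
intervals, one for each position in this order, and take the position whose
interval contains $U_k$. Let $\cF_k:=\sigma(U_1,\dots,U_k)$ and
\[
 I_k:=\lfloor mU_k\rfloor,\qquad
 \mu_k:=\E(x^{d_k}\mid\cF_{k-1}),\qquad
 \Delta_k:=x^{d_k}-\mu_k .
\]
The $I_k$ are independent and uniform on $\{0,\dots,m-1\}$, and the
$\Delta_k$ are martingale differences with $|\Delta_k|\le2$.

The parent of vertex $k\ge2$ is uniform, so $\mu_k=xS_{k-1}/(k-1)$. With BST
in mind, we use only that
\begin{equation}\label{drift}
 \mu_k=\frac{\lambda S_{k-1}}{k-1}+O\Bigl(\frac1k\Bigr),
\end{equation}
where at present $\lambda=\lambda(x):=x$. Write $a=a(x):=\Re\lambda(x)$, and
note that $a<1$.

Since $(\frac k{k-1})^\lambda=1+\frac\lambda{k-1}+O(k^{-2})$ and
$|S_{k-1}|<k$, \eqref{drift} gives
\[
 \frac{S_k}{k^{\lambda}}-\frac{S_{k-1}}{(k-1)^{\lambda}}
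 =k^{-\lambda}\Bigl(x^{d_k}-\frac{\lambda S_{k-1}}{k-1}
   +O\Bigl(\frac1k\Bigr)\Bigr)
 =k^{-\lambda}(\Delta_k+r_k)
\]
with $r_k=O(1/k)$. Summing, with $r_1:=1$, we obtain the identity behind all
three cases:
\begin{equation}\label{key}
 S_n=\sum_{k=1}^n\Bigl(\frac nk\Bigr)^{\lambda}(\Delta_k+r_k).
\end{equation}

\begin{lemma}\label{Las}
If $a>1/2$, then $n^{-\lambda}S_n$ converges a.s.\ and in $L^2$. Whatever the
value of $a$, $S_n=o(n^c)$ a.s.\ for every $c>\max(a,1/2)$.
\end{lemma}

\begin{proof}
For $\Re s>1/2$, the series $\sum_k k^{-s}(\Delta_k+r_k)$ converges a.s.\ and
in $L^2$, by (M) and $r_k=O(1/k)$. Taking $s=\lambda$ proves the first claim.
The second is Kronecker's lemma. Indeed, take $s=c$, let $t_k\to0$ be the sum
of the series from term $k$ on, and put $\nu:=c-\lambda$. Then $\Re\nu>0$
and, with $0^\nu:=0$,
\[
 n^{-c}S_n=n^{-\nu}\sum_{k=1}^nk^\nu(t_k-t_{k+1})
 =n^{-\nu}\sum_{k=1}^n\bigl(k^\nu-(k-1)^\nu\bigr)t_k-t_{n+1}.
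\]
This tends to $0$ because $k^\nu-(k-1)^\nu=O(k^{\Re\nu-1})$.
\end{proof}

\begin{lemma}\label{Lcouple}
The variables $\Delta_k-x^{I_k}$ are martingale differences, and
$\E|\Delta_k-x^{I_k}|^2\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Las} with $c=1$ and \eqref{drift}, $\mu_k(x)\to0$ a.s.\ for all
$x\in R$. Hence, by Fourier inversion,
$p_{k,j}:=\P(d_k\equiv j\mid\cF_{k-1})\to1/m$ a.s. The residue of $d_k$
records which of $m$ consecutive intervals, of lengths
$p_{k,0},\dots,p_{k,m-1}$, contains $U_k$. The variable $I_k$ records the
same for lengths $1/m$. They can differ only if $U_k$ falls between two
corresponding endpoints, so $\P(d_k\not\equiv I_k)\to0$ by bounded
convergence.

As $\E(x^{I_k}\mid\cF_{k-1})=0$, the variable $\Delta_k-x^{I_k}$ equals
$x^{d_k}-x^{I_k}$ minus its conditional mean. Its second absolute moment is
thus at most $4\P(d_k\not\equiv I_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trrt}]
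The maximum of $a(x)$ over $R$ is attained only at $\omega$ and $\bar\omega$.
It equals $\cos(2\pi/m)$, which is less than, equal to and greater than $1/2$
in cases (i), (ii) and (iii), respectively.

In case (iii), Lemma~\ref{Las} shows that $n^{-\lambda(\omega)}S_n(\omega)$
has an a.s.\ limit $\zeta$, and that $S_n(x)=o(n^\alpha)$ a.s.\ for
$x\ne\omega,\bar\omega$. Since $S_n(\bar\omega)=\overline{S_n(\omega)}$,
\eqref{inv} gives \eqref{osc} with $\tZ:=2\zeta/m$.

Let $B_n:=n$ in case (i) and $B_n:=n\ln n$ in case (ii). The sum
$\sum_{k\le n}(n/k)^{2a}$ is asymptotic to $n/(1-2a)$ if $a<1/2$, and to
$n\ln n$ if $a=1/2$. Thus, in both cases,
\begin{equation}\label{var}
 B_n^{-1}\sum_{k=1}^n(n/k)^{2a(x)}\to g(x).
\end{equation}
Fix $b>0$ with $b\ge\max_xa(x)$, taking $b<1/2$ in (i) and $b=1/2$ in (ii).
The weights in \eqref{key} are then at most $(n/k)^b$ in modulus, and
$n^b=o(B_n^{1/2})$.

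We may replace $S_n(x)$ in \eqref{inv} by
\[
 L_n(x):=\sum_{k=1}^n(n/k)^{\lambda(x)}x^{I_k}.
\]
Indeed, the $r_k$ contribute $O(n^b\sum_k k^{-1-b})=O(n^b)$ to \eqref{key}.
The rest of $S_n-L_n$ has, by orthogonality, second absolute moment
\[
 \sum_{k=1}^n(n/k)^{2a}\E|\Delta_k-x^{I_k}|^2 .
\]
This is $o(B_n)$ by Lemma~\ref{Lcouple} and \eqref{var}, since each single
term is $o(B_n)$.

After the replacement, the right side of \eqref{inv}, as a vector indexed by
$j$, is a sum of $n$ independent centred vectors of norm $O(n^b)$. They are
real because $\lambda(\bar x)=\overline{\lambda(x)}$. Moreover,
$\E(x^{I_k}\bar y^{I_k})=\delta_{xy}$, so
\[
 \E\bigl(L_n(x)\overline{L_n(y)}\bigr)=\delta_{xy}\sum_{k=1}^n(n/k)^{2a(x)}.
\]
By \eqref{var}, the covariance matrix of the sum is $B_n(\Sigma[g]+o(1))$.
Now (L) proves (i) and (ii).
\end{proof}

\section{Binary search trees}\label{Sbst}

\begin{proof}[Proof of Theorem~\ref{Tbst}]
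Keep the notation and the construction of Section~\ref{Srrt}. The sum of
$x^{\text{depth}}$ over all child positions in $T_{k-1}$ is $2xS_{k-1}$, and
the occupied positions contribute $S_{k-1}-1$ to it. There are $k$ vacant
positions, so
\begin{equation}\label{bstdrift}
 \mu_k=\frac{(2x-1)S_{k-1}+1}{k}.
\end{equation}
Thus \eqref{drift} holds with $\lambda(x):=2x-1$. As before,
$\lambda(\bar x)=\overline{\lambda(x)}$, $a(x)<1$, and $a(x)$ is largest only
at $\omega$ and $\bar\omega$, so the argument of Section~\ref{Srrt} applies
unchanged. The largest value is $2\cos(2\pi/m)-1$, which is below $1/2$ for
$m\le8$ and above $1/2$ for $m\ge9$. Finally, $1-2a(x)=3-4\Re x$.
\end{proof}

\section{Conditioned Galton--Watson trees}\label{Sgwt}

Let $Q_N$ and $h$ be as in (G), for copies of $\xi$. Note that $\P(\xi=0)>0$,
because $\xi$ has mean $1$ and is not constant. In the next lemma we allow
$m=1$, where it is the formula $\P(|\cT|=n)=Q_n(n-1)/n$ of Otter and Dwass
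\cite{Dwass}.

\begin{lemma}\label{Lexact}
Let $\bn=(n_0,\dots,n_{m-1})$ be a vector of positive integers, and put
$n_m:=n_0-1$. Then
\[
 \P\bigl(\bX(\cT)=\bn\bigr)=\frac1{n_0}\prod_{j=0}^{m-1}Q_{n_j}(n_{j+1}).
\]
\end{lemma}

\begin{proof}
Visit the vertices of depth divisible by $m$ in breadth-first order. For the
$k$th of them, let $Y_k=(Y_{k,1},\dots,Y_{k,m})$ count its descendants
$1,\dots,m$ generations further down. By the branching property, we may take
these vectors to be the first terms of an infinite i.i.d.\ sequence. The
visit ends when the walk with steps $Y_{k,m}-1$ first reaches $-1$. Hence
$\bX(\cT)=\bn$ if and only if
\begin{equation}\label{sum}
 Y_1+\dots+Y_{n_0}=(n_1,\dots,n_m)
\end{equation}
and the walk is non-negative before time $n_0$.

Under \eqref{sum}, the walk is at $-1$ at time $n_0$. Exactly one of the
$n_0$ cyclic shifts of $(Y_1,\dots,Y_{n_0})$ then keeps it non-negative
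before that time, namely the one starting just after its first minimum. (This
is the cycle lemma.) Shifts preserve both the law and \eqref{sum}, so the
probability we seek is $1/n_0$ times that of \eqref{sum}. The left side of
\eqref{sum} lists generations $1,\dots,m$ of a Galton--Watson process with
$n_0$ ancestors. This is a Markov chain with transition probabilities
$Q_N(l)$, which gives the product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tgwt}]
We have $n\equiv1\pmod h$, and $\bX_n$ lies in the set of
$\bn\in(1,0,\dots,0)+h\bbZ^m$ with sum $n$. Write
$\bn=\frac nm\etta+\sqrt n\,y$. Then $y$ ranges over a translate of the
lattice $hn^{-1/2}(\bbZ^m\cap H)$ in the hyperplane $H:=\etta^\perp$, and the
cells of this lattice have volume $v_n:=\sqrt m\,(h/\sqrt n)^{m-1}$.

For bounded $y$ we have $n_j\sim n/m$ and
$n_{j+1}-n_j=\sqrt n\,(y_{j+1}-y_j)+O(1)$, where $y_m:=y_0$. Divide the
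formula of Lemma~\ref{Lexact} by $Q_n(n-1)/n$ and apply (G) to each factor.
Uniformly for bounded $y$, this gives $\P(\bX_n=\bn)\sim v_nf(y)$, where
\[
 f(y):=m\Bigl(\frac{m}{2\pi\sigma^2}\Bigr)^{(m-1)/2}
 \exp\Bigl(-\frac m{2\sigma^2}\sum_{j=0}^{m-1}(y_{j+1}-y_j)^2\Bigr).
\]
On $H$, the quadratic form $\sum_j(y_{j+1}-y_j)^2$ has the (complex)
eigenvectors $(x^j)_j$, $x\in R$. Its eigenvalues are $|1-x|^2$, and their
product is $m^2$. The matrix $\Sigma[g]$ has the eigenvalues $g(x)/m$ on the
same vectors, and it annihilates $\etta$. Hence $f$ is the density of
$N(0,\Sigma[g])$ on $H$. Riemann sums now give convergence of expectations
for continuous test functions with compact support, and therefore convergence
in distribution.

It remains to check \eqref{gwrow}, for which we use \eqref{rows} with
$(p,q,\kappa)=(2,1,\sigma^2)$. The numbers \eqref{gwrow} have sum $0$. The
quadratic defining them has equal values at $0$ and $m$, and its second
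difference is $\sigma^2/m^2$. This verifies the equations with $l\ne0$, and
the one with $l=0$ follows by summation.
\end{proof}

\section{Oscillations}\label{Sosc}

We now consider RRT with $m\ge7$ and BST with $m\ge9$, and write
$\lambda=\lambda(\omega)=\alpha+\ii\beta$. In \cite[Section~6]{J06}, a
numerical computation of moments excludes every non-degenerate limit law,
under any normalization, for $m\le100$. We do not reprove that statement, but
\eqref{key} excludes normal limits for all $m$. The reason is that $\zeta$
has very light tails; see \cite{GLRS} for precise tail asymptotics in the
related case of the elephant random walk. We use Azuma's inequality
\cite{Azuma}: a sum $M$ of real martingale differences bounded by constants
$c_k$ satisfies $\P(|M|>t)\le2\exp(-t^2/(2\sum_k c_k^2))$.

\begin{theorem}
For RRT with $m\ge7$ and BST with $m\ge9$, and for every $j$, the variables
$n^{-\alpha}(X_{n,j}-n/m)$ do not converge in distribution. Moreover, no
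subsequence of $X_{n,j}$ has a non-degenerate normal limit under any affine
normalization.
\end{theorem}

\begin{proof}
For RRT, $\E S_n(\omega)=\prod_{k<n}(1+\lambda/k)$. For BST, \eqref{bstdrift}
gives $\lambda\E S_n(\omega)+1=\prod_{k\le n}(1+\lambda/k)$. Both products
are asymptotic to $n^\lambda/\Gamma(1+\lambda)$, so
\begin{equation}\label{mean}
 \E\zeta=\frac1{\Gamma(1+\lambda)}\quad\text{(RRT)},\qquad
 \E\zeta=\frac1{\lambda\Gamma(1+\lambda)}\quad\text{(BST)}.
\end{equation}
Every $\theta$ is a limit point of $\beta\ln n$ modulo $2\pi$, and
$\E\zeta\ne0$. The subsequential limits therefore do not all have the same
mean, which proves the first claim.

For the second, the convergence of types theorem \cite[Section~9.2]{Gut}
reduces us to showing that $V:=\Re(e^{\ii\theta}\zeta)$ is neither constant
nor normal, for any $\theta$. By \eqref{key}, for every $K$,
\[
 V=A_K+M_K+O(K^{-\alpha}),\qquad
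 M_K:=\sum_{k>K}\Re\bigl(e^{\ii\theta}k^{-\lambda}\Delta_k\bigr),
\]
where $A_K$ is bounded and $\cF_K$-measurable. By Lemma~\ref{Lcouple} and
$\E\omega^{2I_k}=0$, the $k$th term of $M_K$ has variance
$(\frac12+o(1))k^{-2\alpha}$. Thus $\Var(A_K+M_K)\ge\Var M_K$, which is of
order $K^{1-2\alpha}$. For large $K$ this exceeds the square of the error
term, so $V$ is not constant. On the other hand, Azuma's inequality gives
\[
 \limsup_{t\to\infty}t^{-2}\ln\P(|V|>t)
 \le-\Bigl(8\sum_{k>K}k^{-2\alpha}\Bigr)^{-1}.
\]
The right side tends to $-\infty$ as $K\to\infty$, so $V$ is not normal.
\end{proof}

\begin{remark}
Azuma's inequality applied to \eqref{key} also bounds all moments of the
normalized vectors in Theorems \ref{Trrt} and~\ref{Tbst}. Hence moments
converge in these theorems, along the stated subsequences in the oscillating
cases, and $\Var X_{n,j}$ has order $n$, $n\ln n$ or $n^{2\alpha}$ according
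to the case. We make no claim about moments in Theorem~\ref{Tgwt}; they are
treated in \cite{J06} under the exponential moment assumption.
\end{remark}

\begin{remark}
The law of $\zeta$ can be identified by the standard splitting argument; see
\cite{KN,MN}. Delete the edge between vertices $1$ and $2$ of an RRT, or the
root of a BST. Given their sizes, the two remaining trees are independent and
of the original kind, and the size of each is uniform on its range. Letting
$n\to\infty$ yields
\[
 \zeta\eqd \eta U^\lambda\zeta+\omega(1-U)^\lambda\zeta',
\]
where $\eta=1$ for RRT and $\eta=\omega$ for BST. Here $U$ is uniform on
$(0,1)$, $\zeta'\eqd\zeta$, and $U,\zeta,\zeta'$ are independent. Since
$2\E U^{2\alpha}<1$, the right side contracts the $L^2$ Wasserstein distance
between laws with the same mean. So this equation and \eqref{mean} determine
the law of $\zeta$ among laws with finite variance.
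\end{remark}

\end{document}
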